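\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{core}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\large\bf Monotonicity of the number of partitions\\[3pt] into a fixed number of distinct parts}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 6mm\noindent{\bf Abstract.}
Let $A$ be an infinite set of nonnegative integers with counting function $A(n)$, and let $r_h(n)$ count the partitions of $n$ into $h$ distinct parts from $A$. Erd\H{o}s, S\'ark\"ozy and S\'os showed that $r_2(n)$ can be eventually increasing when $A$ has infinite complement, but not when $A(n)=o(n/\log n)$. Their work leaves open whether monotonicity of $r_2(n)$ forces $A$ to have density $1$. We prove that it does whenever $r_2(n)-r_2(n-1)=o(\log n)$, and more generally under a mean square form of this condition. If the increments lie between $0$ and $H$, we obtain $A(n)=n+O(n^{1-c/H})$ with an absolute constant $c>0$. The case of unrestricted increments is not settled here. For $h\ge4$ we determine the critical exponent of the increments. If $r_h(n)$ is eventually increasing, then its increments are infinitely often at least of order $n$. Conversely, for each $\alpha\in(3/h,1)$ there is a set with $A(n)\asymp n^{\alpha}$ whose increments are eventually positive and of order $n^{h\alpha-2}$. Both statements also hold for ordered representations.

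\vskip 3mm\noindent
{\bf Keywords}: Partition, representation function, monotonicity, density\\[3pt]
{\bf 2020 Mathematics Subject Classification.} 11B34, 11P81, 05A17

\section{Introduction}\label{sec1}

Let $A$ be an infinite set of nonnegative integers, and let $A(n)$ be the number of its elements not exceeding $n$. For $h\ge2$, consider the equation
\[
n=a_1+a_2+\cdots+a_h,\qquad a_1,\ldots,a_h\in A.
\]
We write $R_h(n)$ for the number of its solutions, and $r_h(n)$ for the number of solutions with $a_1<\cdots<a_h$. Thus $r_h(n)$ counts the partitions of $n$ into $h$ distinct parts from $A$, a zero part being allowed. We put $\nabla r(n)=r(n)-r(n-1)$, with $r(-1)=0$, and call $r(n)$ \emph{eventually increasing} if $\nabla r(n)\ge0$ for all large $n$.

The monotonicity of these functions was first investigated by Erd\H{o}s, S\'ark\"ozy and S\'os \cite{ESS4,ESS5}, who found that $R_2$ and $r_2$ behave differently.

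\begin{thm}{\rm(Erd\H{o}s, S\'ark\"ozy and S\'os).}\label{thm-ess}
\begin{itemize}
\item[\rm(1)] $R_2(n)$ is eventually increasing if and only if $A$ contains all large integers.
\item[\rm(2)] There is a set $A$ with $n-A(n)\gg n^{1/3}$ for which $r_2(n)$ is eventually increasing.
\item[\rm(3)] If $A(n)=o(n/\log n)$, then $r_2(n)$ is not eventually increasing.
\end{itemize}
\end{thm}

The subject was pursued by Balasubramanian \cite{Bala}, Chen and Tang \cite{ChenTang}, Stumpf \cite{Stumpf} and others. Questions in this area are collected in \cite{SarSos,Sar}; see Kuang and Wang \cite{KuangWang} for recent progress on some of them. The gap between parts (2) and (3) of Theorem~\ref{thm-ess} leaves the following problem.

\begin{prob}\label{prob}
Suppose that $r_2(n)$ is eventually increasing. Must $A$ have density $1$?
\end{prob}

To our knowledge, Theorem~\ref{thm-ess}\,(3) is the only restriction on the density obtained so far, and it does not even exclude density $0$.

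There is more freedom when $h\ge3$. Dombi \cite{Dombi} constructed a set of density $1/2$ for which $R_h(n)$ is eventually increasing for every $h\ge5$. Examples with infinite complement and $h=3$ were given by Bell and Shallit \cite{BellShallit} and by Shallit \cite{Shallit}. S\'andor and Yang \cite{SandorYang} determined the size of the increments in Shallit's example.

\begin{thm}{\rm(S\'andor and Yang).}
Let $A$ consist of $0$ and the positive integers whose leading digit in base $4$ is $1$ or $2$. Then $\nabla R_h(n)\asymp n^{h-2}$ for every $h\ge3$.
\end{thm}

All these sets have positive lower density. In the opposite direction, Kiss \cite{Kiss} and Tang \cite{Tang} extended Theorem~\ref{thm-ess}\,(3).

\begin{thm}{\rm(Kiss; Tang).}\label{thm-kt}
If $h\ge3$ and $A(n)=o\big((n/\log n)^{2/h}\big)$, then $R_h(n)$ is not eventually increasing.
\end{thm}

Our first result answers Problem~\ref{prob} for all sets whose increments are not too irregular. Observe that $\sum_{k\le n}\nabla r_2(k)=r_2(n)\le (n+1)/2$, so the average increment never exceeds $1/2$.

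\begin{thm}\label{main-density}
Suppose that $r_2(n)$ is eventually increasing and that
\begin{equation}\label{hyp}
\sum_{k\le n}\big(\nabla r_2(k)\big)^2=o\big(r_2(n)\log n\big).
\end{equation}
Then $A$ has density $1$.
\end{thm}

For an eventually increasing $r_2(n)$, the bound $\nabla r_2(n)=o(\log n)$ implies \eqref{hyp}. We therefore have the following dichotomy.

\begin{core}
If $r_2(n)$ is eventually increasing, then either $A$ has density $1$ or $\limsup_{n\to\infty}\nabla r_2(n)/\log n>0$.
\end{core}

We have not been able to exclude the second alternative, so Problem~\ref{prob} remains open in full generality. For bounded increments we obtain a power saving.

\begin{thm}\label{main-power}
There is an absolute constant $c>0$ with the following property. If $H\ge1$ and $0\le\nabla r_2(n)\le H$ for all large $n$, then
\[
A(n)=n+O\big(n^{1-c/H}\big).
\]
\end{thm}

No exponent below $1/2$ is possible here, even for $H=1$; see Lemma~\ref{lem-sidon}.

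The next two theorems concern $h\ge4$ and need no regularity hypothesis. In both of them, $\varrho(n)$ stands for either $R_h(n)$ or $h!\,r_h(n)$.

\begin{thm}\label{main-lower}
For $h\ge4$ there is a constant $c_h>0$ such that, if $\varrho(n)$ is eventually increasing, then $\nabla\varrho(n)>c_hn$ for infinitely many $n$.
\end{thm}

\begin{thm}\label{main-sparse}
For $h\ge4$ and $3/h<\alpha<1$, there is a set $A$ such that
\[
A(n)\sim\frac{n^{\alpha}}{\Gamma(\alpha+1)}
\qquad\text{and}\qquad
\nabla\varrho(n)\sim\frac{n^{h\alpha-2}}{\Gamma(h\alpha-1)}.
\]
In particular, $R_h(n)$ and $r_h(n)$ are eventually strictly increasing.
\end{thm}

Together they determine two critical exponents.

\begin{core}\label{cor-exponents}
Let $h\ge4$, and let $A$ range over the infinite sets for which $\varrho(n)$ is eventually increasing.
\begin{itemize}
\item[\rm(1)] The infimum of the numbers $\beta$ for which $\nabla\varrho(n)=O(n^\beta)$ can hold is $1$.
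\item[\rm(2)] Among the sets with $\nabla\varrho(n)=O(\varrho(n)/n)$, the infimum of the numbers $\alpha$ for which $A(n)=O(n^\alpha)$ can hold is $3/h$.
\end{itemize}
\end{core}

Theorem~\ref{main-density} rests on an inequality that is valid whatever the increments are. Throughout the paper we write
\[
f(z)=\sum_{a\in A}z^a,\qquad d(q)=(1-q)f(q),
\]
so that $d(q)\in(0,1]$ is a weighted density of $A$ for $0<q<1$.

\begin{thm}\label{main-ineq}
Suppose that $r_2(n)$ is eventually increasing. Then for all large $N$ and $q=e^{-1/N}$,
\[
0\le d(q^2)-d(q)^2\ll\frac{1}{\log N}\left(d(q)+(1-q)\sum_{n=0}^\infty\big(\nabla r_2(n)\big)^2q^n\right),
\]
where the implied constant is absolute.
\end{thm}

Section~\ref{sec2} fixes the notation and sketches the arguments. Section~\ref{sec3} treats the parity of $R_2(n)$, and Section~\ref{sec4} treats the mean square of $\nabla r_2(n)$ and proves Theorem~\ref{main-ineq}. Theorems~\ref{main-density} and~\ref{main-power} are deduced in Sections~\ref{sec5} and~\ref{sec6}. Theorem~\ref{main-lower} is proved in Section~\ref{sec7}, and Theorem~\ref{main-sparse} and Corollary~\ref{cor-exponents} in Section~\ref{sec8}. We close with three conjectures in Section~\ref{sec9}.

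\section{The outline of the proofs}\label{sec2}

Let $N\ge1$ be real and let $q=e^{-1/N}$. For a power series $F=\sum F_nz^n$, define
\[
\|F\|=\sum_{n\ge0}|F_n|q^n,\qquad \|F\|_2^2=\sum_{n\ge0}|F_n|^2q^n.
\]
Then $\|FG\|\le\|F\|\,\|G\|$. The symbol $\int$ without limits denotes integration over $-1/2\le\theta\le1/2$, where $z=\sqrt q\,e^{2\pi i\theta}$. By Parseval's formula, $\|F\|_2^2=\int|F|^2$. On this circle we put $\lambda=|1-z|$. Since $\lambda^2\ge4\sqrt q\sin^2\pi\theta$, we have
\begin{equation}\label{lambda}
\lambda\ge|\theta|.
\end{equation}
For $t\ge1$, set
\begin{equation}\label{def-W}
\kappa_t(z)=\min(1,t|1-z|)^2,\qquad W(t)=\int\kappa_t|f|^2,\qquad \gamma(t)=\frac{W(t)^2}{t}.
\end{equation}
We write $W_q(t)$ when the dependence on $q$ matters. The coefficients of $(1-z^s)f$ lie in $\{0,\pm1\}$, and $|1-z^s|\le\min(2,s\lambda)$. Hence
\begin{equation}\label{shift}
\|(1-z^s)f\|=\|(1-z^s)f\|_2^2\le4W(t)\qquad(1\le s\le t).
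\end{equation}
So $W(t)$ controls how much $A$ changes under shifts of length at most $t$.

In Sections~\ref{sec3}--\ref{sec6} we assume that $\nabla r_2(n)\ge0$ for $n\ge n_0$. Implied constants in those sections are absolute unless a subscript says otherwise. Write
\[
D=\sum_{n\ge0}\nabla r_2(n)z^n=D_0+D_1,\qquad K=\sum_{n<n_0}|\nabla r_2(n)|,
\]
where $D_0$ consists of the terms with $n<n_0$. The generating function of $2r_2(n)$ is $f(z)^2-f(z^2)$, and so
\begin{equation}\label{def-mu}
\mu:=(1-z)f(z)^2=2D+(1-z)f(z^2).
\end{equation}
As $A$ is infinite, $r_2(n)\ge1$ for arbitrarily large $n$, and hence for all large $n$. Therefore
\begin{equation}\label{f-lower}
f(q)\gg N^{1/2}\qquad\text{for all large }N.
\end{equation}

We start from the fact, already used by Erd\H{o}s, S\'ark\"ozy and S\'os, that $R_2(n)$ is odd exactly when $n/2\in A$. If $R_2(n)$ is increasing, each element of $A$ thus forces two strict increases. This argument fails for $r_2(n)$, because $R_2(n)$ may then drop by $1$. We recover it by replacing $A$ with a union of intervals of length $t$. The drops become negligible, and the replacement costs $O(\gamma(t))$. It follows that if $d(q^2)-d(q)^2$ is not small, then $\gamma(t)\gg N$ over a long range of scales $t$. On the other hand, the sum of $\gamma(t)$ over all powers of $2$ is bounded in terms of $\|D\|_2^2$. Comparing the two bounds gains a factor $\log N$ and gives Theorem~\ref{main-ineq}.

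If the increments are at most $H$, the two estimates can be fed into each other. We find that $\gamma(t)+\gamma(2t)+\gamma(4t)+\cdots$ is $O(H\gamma(t))$, up to a small error. This forces geometric decay along the scales and yields Theorem~\ref{main-power}.

Theorem~\ref{main-lower} follows from a Parseval argument in the tradition of Erd\H{o}s and Fuchs \cite{ErdosFuchs}. For Theorem~\ref{main-sparse} we use the random sets of Erd\H{o}s and R\'enyi \cite{ErdosRenyi}. The main term of $\nabla R_h(n)$ then has order $n^{h\alpha-2}$. The relevant fluctuation is at most about $n^{(h\alpha-1)/2}$, which is smaller when $h\alpha>3$.

\section{The parity property of $R_2(n)$}\label{sec3}

For a positive integer $t$, define
\[
J_t=\frac{1+z+\cdots+z^{t-1}}{t},\qquad U_t=2J_tD_1,\qquad P=(1+z)f(z^2).
\]
The series $U_t$ has nonnegative coefficients, and \eqref{def-mu} gives
\begin{equation}\label{Jmu}
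J_t\mu=U_t+2J_tD_0+\frac{1-z^t}{t}f(z^2).
\end{equation}
We also put
\begin{equation}\label{def-delta}
\delta=P(q)-\mu(q)=\frac{d(q^2)-d(q)^2}{1-q}.
\end{equation}
The goal of this section is the following estimate.

\begin{thm}\label{thm-parity}
We have $\delta\ge0$, and for every integer $t$ with $1\le t\le N$,
\[
\delta+\|P-U_t\|\ll\gamma(t)+t+\frac{f(q)}{t}+K.
\]
\end{thm}

Two lemmas are needed. The first approximates $A$ by a union of intervals.

\begin{lem}\label{lem-round}
Let $1\le t\le N$. There is a series $\varphi$ with coefficients in $\{0,1\}$ such that
\[
\|f-\varphi\|\ll W(t),\qquad \|(1-z^t)\varphi\|\ll W(t),\qquad \|(1-z)\varphi\|\ll\frac{W(t)}{t}.
\]
\end{lem}

\begin{proof}
On each interval $I_k=[kt,(k+1)t)$, let all coefficients of $\varphi$ equal the value that occurs most often among the coefficients of $f$ on $I_k$, ties being broken arbitrarily. Suppose that the other value occurs $m_k$ times, so that $m_k\le t/2$. Then $I_k$ contains $m_k(t-m_k)\ge m_kt/2$ pairs $n-s<n$ of which exactly one member lies in $A$. Such a pair contributes $q^n\ge q^{kt}/e$ to $\|(1-z^s)f\|$. By \eqref{shift},
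\[
\|f-\varphi\|\le\sum_{k\ge0}m_kq^{kt}\le\frac{2e}{t}\sum_{s=1}^{t-1}\|(1-z^s)f\|\le8e\,W(t).
\]
The second bound follows from $\|(1-z^t)\varphi\|\le\|(1-z^t)f\|+2\|f-\varphi\|$. Finally, $(1-z)\varphi$ is a power series in $z^t$, and hence
\[
\|(1-z^t)\varphi\|=(1+q+\cdots+q^{t-1})\,\|(1-z)\varphi\|\ge\frac te\,\|(1-z)\varphi\|.
\]
This gives the third bound.
\end{proof}

The second lemma shows that $J_t\mu$ is close to a series with integer coefficients.

\begin{lem}\label{lem-close}
With $\varphi$ as in Lemma~\ref{lem-round}, let $\nu=(1-z)\varphi^2$. Then $\|J_t\mu-\nu\|\ll\gamma(t)$.
\end{lem}

\begin{proof}
Put $\psi=f-\varphi$. Then
\[
J_t(\mu-\nu)=\frac{2(1-z^t)\varphi\cdot\psi+(1-z^t)\psi^2}{t},
\]
and Lemma~\ref{lem-round} gives $\|J_t(\mu-\nu)\|\ll W(t)^2/t$. Moreover,
\[
\nu-J_t\nu=\frac{1-J_t}{1-z}\,\big((1-z)\varphi\big)^2.
\]
The first factor on the right equals $t^{-1}\sum_{j=0}^{t-1}(1-z^j)/(1-z)$, so its norm is at most $t$. Hence $\|\nu-J_t\nu\|\ll t\,(W(t)/t)^2=\gamma(t)$. Adding the two estimates proves the lemma.
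\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-parity}]
The set $E=\bigcup_{a\in A}(q^{a+1},q^a]$ has measure $d(q)$. Since the function $2y$ is increasing,
\[
d(q^2)=\int_E2y\,dy\ge\int_0^{d(q)}2y\,dy=d(q)^2.
\]
Thus $\delta\ge0$.

Write $U=U_t$, and let $\varphi$ and $\nu$ be as above. From \eqref{Jmu} and Lemma~\ref{lem-close} we obtain
\begin{equation}\label{U-nu}
\|U-\nu\|\ll\gamma(t)+\frac{f(q)}t+K.
\end{equation}
The series $\widetilde P=(1+z)\varphi(z^2)$ has coefficients in $\{0,1\}$, and
\begin{equation}\label{P-P}
\|P-\widetilde P\|\le2\|f-\varphi\|\ll W(t)=\sqrt{t\gamma(t)}\le\gamma(t)+t.
\end{equation}
Since $\varphi(z)^2\equiv\varphi(z^2)\pmod2$, we have $\nu\equiv\widetilde P\pmod 2$. Consequently $\widetilde P_n\le|\nu_n|$ for every $n$. As $U_n\ge0$, it follows that
\[
P_n-U_n\le|P_n-\widetilde P_n|+|\nu_n|-U_n\le|P_n-\widetilde P_n|+|\nu_n-U_n|.
\]
Therefore \eqref{U-nu} and \eqref{P-P} yield
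\begin{equation}\label{pos-part}
\Sigma:=\sum_{n\ge0}\max(P_n-U_n,0)\,q^n\ll\gamma(t)+t+\frac{f(q)}t+K.
\end{equation}
Next, $0<J_t(q)\le1$ and $D_1(q)\ge0$, so \eqref{def-mu} gives $U(q)\le2D_1(q)\le\mu(q)+2K$. Using $|x|=2\max(x,0)-x$, we conclude that
\[
\|P-U\|=2\Sigma-\big(P(q)-U(q)\big)\le2\Sigma-\delta+2K.
\]
The theorem now follows from \eqref{pos-part}.
\end{proof}

\section{The mean square of $\nabla r_2(n)$}\label{sec4}

In this section we bound $\gamma(t)$ from above on average and prove Theorem~\ref{main-ineq}. For a power series $G$ with $\|G\|_2<\infty$, let
\[
V_G(s)=\int\frac{\kappa_s|G|}{\lambda}.
\]
The following inequality is of Hardy type.

\begin{lem}\label{lem-hardy}
We have
\[
\sum_{j=0}^\infty\frac{V_G(2^j)^2}{2^j}\ll\|G\|_2^2.
\]
\end{lem}

\begin{proof}
By \eqref{lambda},
\[
\int\kappa_s\lambda^{-3/2}\le\int\min(s,|\theta|^{-1})^{3/2}\ll s^{1/2}.
\]
The Cauchy--Schwarz inequality therefore gives
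\[
\frac{V_G(s)^2}{s}\le\frac1s\int\kappa_s\lambda^{-3/2}\int\kappa_s\lambda^{-1/2}|G|^2
\ll\int\min\big((s\lambda)^{3/2},(s\lambda)^{-1/2}\big)|G|^2.
\]
The sum of the last minimum over $s=2^j$ is bounded uniformly in $\lambda$, which proves the lemma.
\end{proof}

Since $|\mu|=\lambda|f|^2$, we have $V_\mu(s)=W(s)$. Lemma~\ref{lem-hardy} and \eqref{def-mu} thus imply
\begin{equation}\label{sum-gamma}
\sum_{j=0}^\infty\gamma(2^j)\ll\|\mu\|_2^2\ll\|D\|_2^2+f(q).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main-ineq}]
We sum the bound for $\delta$ in Theorem~\ref{thm-parity} over all $t=2^j\le N^{1/4}$. By \eqref{sum-gamma},
\[
\delta\log N\ll\|D\|_2^2+f(q)+N^{1/4}+K\log N.
\]
In view of \eqref{f-lower}, the last two terms are $O(f(q))$ for large $N$. Multiplying by $(1-q)/\log N$ and using \eqref{def-delta}, we obtain the upper bound. The lower bound is the statement $\delta\ge0$.
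\end{proof}

\section{On the density of $A$}\label{sec5}

We now deduce Theorem~\ref{main-density} by iterating Theorem~\ref{main-ineq}.

\begin{proof}[Proof of Theorem~\ref{main-density}]
Let $Q(n)$ be the left-hand side of \eqref{hyp}, so that
\[
\|D\|_2^2=(1-q)\sum_{n\ge0}Q(n)q^n.
\]
Since $Q(n)\le(n+1)^3$, the terms with $n>N^2$ contribute $O(1)$. For the remaining terms we use \eqref{hyp}, together with $\log n\le2\log N$ and $\sum r_2(n)q^n\le f(q)^2$. This gives, as $N\to\infty$,
\[
(1-q)\|D\|_2^2=o\big(d(q)^2\log N\big)+O_A(1/N).
\]
By \eqref{f-lower} and $d(q)\le1$, the right-hand side is $o(d(q)\log N)$. Fix $0<\varepsilon<1/2$. Theorem~\ref{main-ineq} provides $q_0\in(0,1)$ such that
\begin{equation}\label{iterate}
d(q^2)\le d(q)\big(d(q)+\varepsilon\big)\qquad(q_0\le q<1).
\end{equation}

Suppose that $q\ge q_0$ and $d(q)\le1-2\varepsilon$. Let $k$ be the least integer with $q^{2^k}<q_0$. By \eqref{iterate} we have $d(q^2)\le(1-\varepsilon)d(q)\le1-2\varepsilon$. Repeating this step, we find that
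\[
d\big(q^{2^k}\big)\le(1-\varepsilon)^k.
\]
The point $q^{2^k}$ lies in $[q_0^2,q_0]$, where $d$ has a positive minimum. So $k$ is bounded, and $q$ is bounded away from $1$. As $\varepsilon$ is arbitrary, $d(q)\to1$ as $q\to1$.

Finally, with $q=e^{-1/n}$ we have
\begin{equation}\label{complement}
0\le n+1-A(n)\le e\sum_{b\ge0,\ b\notin A}q^b=e\,\frac{1-d(q)}{1-q}\ll n\big(1-d(q)\big).
\end{equation}
Hence $A$ has density $1$.
\end{proof}

\section{On $n-A(n)$ when $\nabla r_2(n)$ is bounded}\label{sec6}

Throughout this section $H\ge1$, and $n_0$ is chosen so that $0\le\nabla r_2(n)\le H$ for $n\ge n_0$. A subscript $A$ indicates dependence on $A$, $H$ and $n_0$. We have $\|D\|_2^2+f(q)\ll_AN$, so \eqref{sum-gamma} gives
\begin{equation}\label{apriori}
\sum_{j=0}^\infty\gamma(2^j)\ll_AN\qquad(N\ge1).
\end{equation}
For large $N$, let $t_0<t_1<\cdots<t_L$ be the powers of $2$ in $[N^{1/4},N^{1/2}]$, and put
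\[
S_j=\gamma(t_j)+\gamma(t_{j+1})+\cdots+\gamma(t_L).
\]
The next lemma bounds each of these sums by its first term.

\begin{lem}\label{lem-tail}
There is an absolute constant $C\ge1$ such that, for $0\le j\le L$,
\[
S_j\le CH\gamma(t_j)+O_A(N^{3/4}).
\]
\end{lem}

\begin{proof}
Let $t=t_j$ and $G=J_t\mu-P$. The coefficients of $P$ and of $U_t$ lie in $[0,2H]$. Since $f(q)\ll N$, Theorem~\ref{thm-parity} gives
\[
\|P-U_t\|_2^2\le2H\|P-U_t\|\ll H\gamma(t)+O_A(N^{3/4}).
\]
The last two terms of \eqref{Jmu} have $\|\cdot\|_2^2$ at most $4K^2$ and $4f(q)/t^2$, respectively. Hence
\begin{equation}\label{G-bound}
\|G\|_2^2\ll H\gamma(t)+O_A(N^{3/4}).
\end{equation}

Let $s\ge t$ be a power of $2$. We split the integral defining $W(s)$ at $\lambda=1/t$. Where $\lambda>1/t$, we have $\kappa_s=\kappa_t=1$. Where $\lambda\le1/t$, we have $|J_t-1|\le t\lambda/2\le1/2$, and so
\[
\lambda|f|^2=|\mu|\le2|J_t\mu|\le2|G|+2|P|.
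\]
It follows that $W(s)\le W(t)+2V_G(s)+2V_P(s)$, whence
\begin{equation}\label{gamma-s}
\gamma(s)\ll\frac{W(t)^2}{s}+\frac{V_G(s)^2}{s}+\frac{V_P(s)^2}{s}.
\end{equation}

To estimate the last term, note that $\int\kappa_s\lambda^{-2}\ll s$ by \eqref{lambda}, and that $\kappa_s(z)|1+z|^2\le4\kappa_s(z^2)$. By the Cauchy--Schwarz inequality,
\[
\frac{V_P(s)^2}{s}\ll\int\kappa_s|P|^2\le4\int\kappa_s(z^2)|f(z^2)|^2=4W_{q^2}(s)\ll_A\sqrt{sN}.
\]
In the last step we applied \eqref{apriori} with $N/2$ in place of $N$.

Now sum \eqref{gamma-s} over $s=t_j,\ldots,t_L$. The first terms add up to at most $2\gamma(t)$. The second terms add up to $O(\|G\|_2^2)$ by Lemma~\ref{lem-hardy}, and the third to $O_A(N^{3/4})$. The lemma follows from \eqref{G-bound}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-power}]
By Lemma~\ref{lem-tail}, for $0\le j<L$,
\[
S_{j+1}=S_j-\gamma(t_j)\le\Big(1-\frac1{CH}\Big)S_j+O_A(N^{3/4}).
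\]
We have $S_0\ll_AN$ by \eqref{apriori}, and $L\ge\frac14\log N-2$. Put $c=1/(4C)$ and $\sigma=c/H$, so that $\sigma\le1/4$. Iterating the recurrence gives
\[
\gamma(t_L)=S_L\ll_AN^{1-\sigma}+N^{3/4}\ll N^{1-\sigma}.
\]
Theorem~\ref{thm-parity} with $t=t_L$ now shows that $\delta\ll_AN^{1-\sigma}$, that is,
\begin{equation}\label{delta-power}
d(q^2)-d(q)^2\ll_AN^{-\sigma}.
\end{equation}

Let $g(N)=1-d(e^{-1/N})$. The left-hand side of \eqref{delta-power} equals $(1+d(q))g(N)-g(N/2)$. Bounded increments satisfy \eqref{hyp}, so Section~\ref{sec5} gives $d(q)\ge1/2$ for large $N$. For such $N$,
\[
N^\sigma g(N)\le\frac{2^{1+\sigma}}{3}\,(N/2)^\sigma g(N/2)+O_A(1).
\]
Since $2^{1+\sigma}\le2^{5/4}<3$, the function $N^\sigma g(N)$ is bounded. By \eqref{complement}, $A(n)=n+O_A(n^{1-\sigma})$.
\end{proof}

\section{On $\nabla\varrho(n)>c_hn$}\label{sec7}

From now on $h\ge4$, and implied constants may depend on $h$. The generating function of $R_h(n)$ is $f^h$. The expansion of the elementary symmetric functions in power sums gives
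\begin{equation}\label{newton}
h!\sum_{n\ge0}r_h(n)z^n=\sum_{\pi}\operatorname{sgn}(\pi)\prod_{\tau}f\big(z^{|\tau|}\big),
\end{equation}
where $\pi$ runs over the permutations of $h$ letters and $\tau$ over the cycles of $\pi$. The identity permutation contributes $f^h$.

\begin{proof}[Proof of Theorem~\ref{main-lower}]
Let $F=\sum\varrho(n)z^n$ and $T=(1-z)F$, and put
\[
M(z)=\max_{2\le i\le h}|f(z^i)|^{1/i}.
\]
Each term of \eqref{newton} other than $f^h$ has modulus at most $|f|^jM^{h-j}$ for some $j\le h-2$. So at each point either $|f|\le2h!\,M$ or $|f|^h\le2|F|$. For both choices of $\varrho$ we thus have $|f|^2\ll|F|^{2/h}+M^2$.

Let $N$ be large. By H\"older's inequality,
\[
\int M^2\le\sum_{i=2}^hf(q^i)^{1/i}\ll f(q)^{1/2},
\]
while $\int|f|^2=f(q)\to\infty$. A second application of H\"older's inequality gives
\[
f(q)\ll\int|T|^{2/h}\lambda^{-2/h}\le\|T\|_2^{2/h}\left(\int\lambda^{-2/(h-1)}\right)^{(h-1)/h}.
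\]
The last integral is bounded by \eqref{lambda}, since $h\ge4$. As $F(q)\le f(q)^h$, there is a constant $b>0$, depending only on $h$, such that
\begin{equation}\label{T-lower}
\|T\|_2^2\ge bF(q)=\frac{b\,T(q)}{1-q}
\end{equation}
for all $q$ close to $1$.

Put $c_h=b/6$, and suppose that $0\le\nabla\varrho(n)\le c_hn$ for all large $n$. Then $\|T\|_2^2\le c_hT'(q)+O_A(1)$. The right-hand side of \eqref{T-lower} tends to infinity, so
\[
\frac{T'(q)}{T(q)}\ge\frac{3}{1-q}
\]
for $q$ close to $1$. Integration gives $T(q)\gg_A(1-q)^{-3}$. But the bound $\nabla\varrho(n)\le c_hn$ gives $T(q)\ll_A(1-q)^{-2}$, a contradiction.
\end{proof}

\section{On $\nabla\varrho(n)>0$ for sparse sets}\label{sec8}

Fix $\alpha$ with $3/h<\alpha<1$; implied constants may now depend on $\alpha$ as well. Define $p_a$ by
\[
m(z)=(1-z)^{-\alpha}=\sum_{a\ge0}p_az^a.
\]
Then $0<p_a\le1$ and $p_a\asymp(a+1)^{\alpha-1}$. In particular, for each fixed positive integer $l$,
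\begin{equation}\label{pa}
p_a\ll_lp_{la},\qquad\text{and}\qquad\sum_{a\le N}p_a\sim\frac{N^\alpha}{\Gamma(\alpha+1)}.
\end{equation}
Let $\chi_a\in\{0,1\}$ be independent random variables with means $p_a$, and let $A=\{a:\chi_a=1\}$. We shall show that $A$ almost surely satisfies the conclusion of Theorem~\ref{main-sparse}. In this section $N$ is an integer, and
\[
\xi_a=\chi_a-p_a,\qquad X_b=\sum_{a<b}\xi_az^a,\qquad L_k=\max(1,N^{k\alpha-1}).
\]

For random variables $Z$ and numbers $Y>0$ depending on $N$, we write $Z\prec Y$ if, for all $\varepsilon,B>0$,
\[
\mathbb P\big(|Z|>N^\varepsilon Y\big)\le N^{-B}
\]
for all large $N$, uniformly in any other variable indices. Such bounds may be added and multiplied. By the union bound, they may also be used simultaneously for polynomially many indices.

We estimate polynomials in the $\chi_a$ by induction on the degree, as in the method of Kim and Vu \cite{KimVu}. The only external input is Freedman's inequality \cite{Freedman}: if $S$ is a sum of martingale differences bounded in modulus by $w$, and $V$ is the sum of their conditional variances, then
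\[
\mathbb P(|S|\ge y,\ V\le v)\le2\exp\Big(-\frac{y^2}{2(v+wy)}\Big).
\]

\begin{lem}\label{lem-mart}
Let $l\ge1$, and for $0\le a\le N$ let $G_a$ be a real function of $\chi_0,\ldots,\chi_{a-1}$. If $G_a\prec Y$ and $\sum_ap_aG_a^2\prec Y^2$, then
\[
\sum_{a=0}^N\big(\xi_a^l-\mathbb E\xi_a^l\big)G_a\prec Y.
\]
\end{lem}

\begin{proof}
Replace $G_a$ by $0$ whenever $|G_a|>N^\varepsilon Y$. This preserves the martingale property, and it changes the sum with probability $O(N^{-B})$ for every $B$. The variance of $\xi_a^l$ is at most $\mathbb E\xi_a^2\le p_a$. It remains to apply Freedman's inequality with $w=2N^\varepsilon Y$, $v=N^{2\varepsilon}Y^2$ and $y=N^{2\varepsilon}Y$.
\end{proof}

We first treat products with nonnegative coefficients.

\begin{lem}\label{lem-positive}
Fix integers $i,j\ge0$ and $e_1,\ldots,e_j\ge1$. For $n\le N$,
\[
[z^n]\,m(z)^i\prod_{k=1}^jf(z^{e_k})\prec L_{i+j}.
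\]
\end{lem}

\begin{proof}
We use induction on $j$, for all $i$ at once. The case $j=0$ follows from the binomial theorem. Let $j\ge1$ and $f_{<a}=\sum_{b<a}\chi_bz^b$. Sort the terms of the product by the largest element $a\in A$ that they use, and by the nonempty set $I$ of factors that use it. The coefficient becomes a sum, over $I$, of expressions $\sum_{a\le N}\chi_aG_a$, where
\[
G_a=[z^{n-la}]\,m(z)^i\prod_{k\notin I}f_{<a}(z^{e_k}),\qquad l=\sum_{k\in I}e_k.
\]
We have $G_a\ge0$, and replacing $f_{<a}$ by $f$ can only increase $G_a$. The induction hypothesis and \eqref{pa} therefore give $G_a\prec L_{i+j}$ and
\[
\sum_ap_aG_a\ll\sum_ap_{la}G_a\le[z^n]\,m(z)^{i+1}\prod_{k\notin I}f(z^{e_k})\prec L_{i+j}.
\]
Thus $\sum p_aG_a^2\prec L_{i+j}^2$, and Lemma~\ref{lem-mart} yields $\sum\xi_aG_a\prec L_{i+j}$. Since $\chi_a=p_a+\xi_a$, the induction is complete.
\end{proof}

For the centred series there is square root cancellation.

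\begin{lem}\label{lem-centred}
Fix $k\ge0$. For $n\le N$ and $b\le N+1$, we have $[z^n]X_b^k\prec L_k^{1/2}$.
\end{lem}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. For $k\ge1$, telescoping gives
\[
X_b^k=\sum_{l=1}^k\binom kl\sum_{a<b}\xi_a^lz^{la}X_a^{k-l}.
\]
Fix $l$ and put $G_a=[z^{n-la}]X_a^{k-l}$. By the induction hypothesis, $G_a\prec L_{k-l}^{1/2}\le L_k^{1/2}$. We have $\mathbb E\xi_a=0$, and $|\mathbb E\xi_a^l|\le p_a$ for $l\ge2$. By Lemma~\ref{lem-mart}, it is enough to show that
\begin{equation}\label{two-sums}
\sum_{a\le N}p_aG_a^2\prec L_k,\qquad\text{and}\qquad\sum_{a\le N}p_a|G_a|\prec L_k^{1/2}\quad\text{if }l\ge2.
\end{equation}

Case 1: $(k-l)\alpha\ge1$. Here $L_k=N^{l\alpha}L_{k-l}$. By \eqref{pa}, the two sums are $\prec N^\alpha L_{k-l}$ and $\prec N^\alpha L_{k-l}^{1/2}$, respectively. This gives \eqref{two-sums}.

Case 2: $(k-l)\alpha<1$. Here $G_a\prec1$. Since $|G_a|\le[z^{n-la}](f+m)^{k-l}$, Lemma~\ref{lem-positive} and \eqref{pa} give
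\[
\sum_ap_a|G_a|\ll[z^n]\,m(f+m)^{k-l}\prec L_{k-l+1}.
\]
Hence $\sum p_aG_a^2\prec L_{k-l+1}\le L_k$. If $l\ge2$, then
\[
2\big((k-l+1)\alpha-1\big)<(k-l+2)\alpha-1\le k\alpha-1,
\]
so that $L_{k-l+1}\le L_k^{1/2}$. Again \eqref{two-sums} holds.
\end{proof}

We can now compare the increments of the coefficients of $f^j$ and $m^j$.

\begin{lem}\label{lem-diff}
There is $\eta>0$ such that, for $1\le j\le h$ and $n\le N$,
\[
[z^n](1-z)(f^j-m^j)\prec N^{j\alpha-2-\eta}+L_j^{1/2}.
\]
\end{lem}

\begin{proof}
Let $X=X_{N+1}$, so that $f\equiv m+X\pmod{z^{N+1}}$. It suffices to bound
\[
Z=[z^n](1-z)m^{j-k}X^k=[z^n](1-z)^{1-u}X^k
\]
for $1\le k\le j$, where $u=(j-k)\alpha$. Put $v=k\alpha$, so that $u+v=j\alpha$. The absolute values of the first $N+1$ coefficients of $(1-z)^{1-u}$ have sum $O(\max(1,N^{u-1}))$. By Lemma~\ref{lem-centred},
\begin{equation}\label{first-bound}
Z\prec\max(1,N^{u-1})\,L_k^{1/2}.
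\end{equation}

Case 1: $u\le1$. Then \eqref{first-bound} gives $Z\prec L_j^{1/2}$.

Case 2: $u>1$ and $v>1$. Then \eqref{first-bound} gives $Z\prec N^{j\alpha-2-(v-1)/2}$.

Case 3: $u>1$ and $v\le1$. Apply Lemma~\ref{lem-mart} to the real and imaginary parts of $X(z)$ at $N^2$ equally spaced points of the circle $|z|=\sqrt q$. Since $|X'(z)|\le N^2$ in the unit disc, we find that the maximum of $|X|$ on this circle is $\prec N^{\alpha/2}$. Cauchy's formula and the bound $\lambda\gg|\theta|+1/N$ give
\[
|Z|\ll\int\lambda^{1-u}|X|^k\prec N^{v/2}\max(1,N^{u-2})\le L_j^{1/2}+N^{j\alpha-2-v/2},
\]
where we used $v<u+v-1$.

There are only finitely many pairs $(j,k)$, so one value of $\eta$ serves for all of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-sparse}]
We may assume that $\eta\le\alpha$. Put
\[
Y=N^{h\alpha-2-\eta}+N^{(h\alpha-1)/2}.
\]
Lemma~\ref{lem-diff} with $j=h$ shows that
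\begin{equation}\label{final}
\nabla\varrho(N)-[z^N](1-z)^{1-h\alpha}\prec Y
\end{equation}
when $\varrho=R_h$. By \eqref{newton}, the same holds for $\varrho=h!\,r_h$ provided that
\[
Z:=[z^N](1-z)f(z)^j\prod_{k=1}^lf(z^{e_k})\prec Y
\]
whenever $l\ge1$, all $e_k\ge2$ and $j+\sum e_k=h$. Note that $j+2l\le h$.

If $j\alpha<1$, then Lemma~\ref{lem-positive} gives $Z\prec L_{j+l}$. This is at most $Y$, because
\[
(j+l)\alpha-1\le\frac{(h+j)\alpha}2-1<\frac{h\alpha-1}{2}.
\]
If $j\alpha\ge1$, the first $N+1$ coefficients of $(1-z)m^j$ are $O(\max(1,N^{j\alpha-2}))$. By Lemma~\ref{lem-diff}, those of $(1-z)f^j$ are $\prec N^{j\alpha-2}+N^{(j\alpha-1)/2}$. Lemma~\ref{lem-mart} gives
\begin{equation}\label{count}
A(N)-\sum_{a\le N}p_a\prec N^{\alpha/2}.
\end{equation}
So the first $N+1$ coefficients of $\prod_kf(z^{e_k})$ have sum at most $A(N)^l\prec N^{l\alpha}$. Hence
\[
Z\prec N^{(j+l)\alpha-2}+N^{((j+2l)\alpha-1)/2}\le Y.
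\]

Thus \eqref{final} holds for both choices of $\varrho$. Since $h\alpha>3$, the quantity $Y$ is smaller than $N^{h\alpha-2}$ by a fixed power of $N$, whereas
\[
[z^N](1-z)^{1-h\alpha}\sim\frac{N^{h\alpha-2}}{\Gamma(h\alpha-1)}.
\]
By \eqref{pa}, \eqref{final}, \eqref{count} and the Borel--Cantelli lemma, $A$ almost surely has all the required properties.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-exponents}]
Part (1) follows from Theorems~\ref{main-lower} and~\ref{main-sparse} on letting $\alpha$ decrease to $3/h$.

For part (2), the sets of Theorem~\ref{main-sparse} satisfy $\varrho(n)\asymp n\nabla\varrho(n)$, so the infimum is at most $3/h$. Conversely, suppose that $0\le\nabla\varrho(n)\ll_A\varrho(n)/n$ for all large $n$. Theorem~\ref{main-lower} gives $\varrho(n)\gg_An^2$ for infinitely many $n$. For such $n$, when large,
\[
A(2n)^h\ge\sum_{k=n}^{2n}\varrho(k)\ge n\varrho(n)\gg_An^3.
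\]
So the infimum is at least $3/h$.
\end{proof}

\section{Conjectures}\label{sec9}

Theorem~\ref{thm-parity} uses only the sign of the increments. Their size enters through \eqref{sum-gamma}, and that bound is too weak when the growth of $r_2(n)$ takes place in rare large jumps. We do not expect such behaviour to be compatible with monotonicity.

\begin{conj}
Theorem~\ref{main-density} holds without the hypothesis \eqref{hyp}.
\end{conj}

The same obstacle separates the exponent $2/h$ in Theorem~\ref{thm-kt} from the exponent $3/h$ in Corollary~\ref{cor-exponents}\,(2).

\begin{conj}
If $h\ge4$ and $R_h(n)$ is eventually increasing, then
\[
\limsup_{n\to\infty}\frac{A(n)}{n^{3/h}}>0.
\]
\end{conj}

It remains to ask for the correct exponent in Theorem~\ref{main-power}. Recall that $S$ is a Sidon set if the sums $s+s'$ with $s\le s'$ in $S$ are distinct. The next lemma is a version of the construction behind Theorem~\ref{thm-ess}\,(2).

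\begin{lem}\label{lem-sidon}
Let $S$ be a Sidon set of nonnegative integers, and let $A$ be the complement of $B=\{4s+1:s\in S\}$ in the nonnegative integers. Then $\nabla r_2(n)\in\{0,1\}$ for all $n\ge0$.
\end{lem}

\begin{proof}
Let $b(z)=\sum_{n\in B}z^n$, so that $f=(1-z)^{-1}-b$. Then
\[
\sum_{n\ge0}\nabla r_2(n)z^n=\frac{z}{1-z^2}-b(z)+(1-z)\,\frac{b(z)^2+b(z^2)}{2}.
\]
Write $(b(z)^2+b(z^2))/2=\sum w_nz^n$. We have $w_n\in\{0,1\}$, and $w_n=0$ unless $n\equiv2\pmod4$. For $n\equiv0,1,2,3\pmod4$, the increment $\nabla r_2(n)$ therefore equals $0$, $1-\mathbf 1_B(n)$, $w_n$ and $1-w_{n-1}$, respectively.
\end{proof}

Kr\"uckeberg \cite{Kruck} constructed a Sidon set whose counting function satisfies $\limsup S(n)/\sqrt n\ge1/\sqrt2$. By Lemma~\ref{lem-sidon}, the error term in Theorem~\ref{main-power} cannot be replaced by $o(\sqrt n)$. We believe that this is the true limit.

\begin{conj}
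If $r_2(n)$ is eventually increasing and $\nabla r_2(n)$ is bounded, then $A(n)=n+O(\sqrt n)$.
\end{conj}

\end{document}
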